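\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\EVA}{\mathcal{EVA}_X}
\newcommand{\LVA}{\mathcal{LVA}_X}
\newcommand{\MVA}{\mathcal{MVA}_X}
\newcommand{\Olog}{\Omega^2_{X,\log}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\dlog}{\operatorname{dlog}}

\begin{document}

\title{Vertex algebroids and algebraic cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
This note computes the anomaly of exact vertex algebroids as an algebraic cycle modulo rational equivalence.

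Let $X$ be a smooth connected complex variety, and let
\[
s(X)=c_1(\Omega^1_X)^2-2c_2(\Omega^1_X)\in\CH^2(X)
\]
be the integral form of $2\ch_2(\Omega^1_X)$. By a theorem of \cite{GMS}, proved again by Bressler in \cite{B1} and \cite{B2}, the class of the stack $\EVA$ of exact vertex algebroids is the image of $s(X)$ in $H^2(X;\Omega^2_X\to\Omega^{3,cl}_X)$. This image depends only on the rational cohomology class of $s(X)$. We show that vertex algebroids detect $s(X)$ itself, torsion included.

A \emph{chart} of an exact vertex algebroid is a free field realization on a Zariski open set. It consists of \'etale coordinates $x_i$ and commuting isotropic lifts $\tau_i$ of the $\partial/\partial x_i$. When a single coordinate is changed there is a preferred way of changing the $\tau_i$, which we call a \emph{mutation}. Let $\MVA$ be the stack of exact vertex algebroids equipped with a mutation class of charts whose domains form a covering. Our main result (Theorem \ref{thm:main}) is that $\MVA$ is a gerbe banded by the sheaf $\Olog$ of logarithmic $2$-forms, and that
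\[
[\MVA]=s(X)\quad\text{in}\quad H^2(X;\Olog)=\CH^2(X).
\]
Forgetting the charts gives back the theorem of \cite{GMS} and \cite{B1}.

The main result leads to a dictionary between vertex algebroids and equivalence relations on cycles. The variety $X$ carries
\begin{enumerate}
\item an exact vertex algebroid if and only if $s(X)$ vanishes in $H^4(X(\bbC);\bbQ)$;
\item one which is covered by charts, or merely has a chart on a non-empty open set, if and only if a non-zero multiple of $s(X)$ is algebraically equivalent to zero;
\item one which is covered by congruent charts if and only if $s(X)$ is torsion in $\CH^2(X)$;
\item one which is covered by mutation equivalent charts if and only if $s(X)=0$ in $\CH^2(X)$.
\end{enumerate}
Two charts are \emph{congruent} if they define the same $p$-linear map $\partial/\partial x_i\mapsto\tau_i^p$ to the enveloping vertex algebra in almost all reductions to characteristic $p$. Thus (3) recovers rational equivalence, up to torsion, without reference to mutations. Each of the four conditions is strictly stronger than the preceding one, already for projective varieties. If $X$ is proper, the algebroid in (4) is unique up to isomorphism, whereas those in (1) form a torsor under $F^2H^3(X(\bbC);\bbC)$.

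The proof rests on the $2$-form $\sum\langle\sigma_j,\tau_i\rangle\,dy_j\wedge dx_i$ attached to two charts $(x,\tau)$ and $(y,\sigma)$. Together with the Jacobian matrix, it is a cocycle with values in a central extension of $GL_n$. The Steinberg relations hold in this extension. It follows that closed chains of mutations produce exactly the logarithmic derivatives of elements of $K_2$.

Section 2 contains the local theory and Section 3 the main result, of which (4) is a special case. Statements (1) and (2) and the uniqueness are proved in Section 4, and (3) in Section 5. The examples are in Section 6.

The gerbe of locally trivial chiral differential operators was studied by Kapranov and Vasserot \cite{KV1,KV2}, who relate its class in $H^2(X;\Omega^{2,cl}_X)$ to the Chern character in $H^2(X;\cK_2)$. The link between $K_2$-extensions and $c_2$ is due to Bloch \cite{Bl}; its relevance to Courant algebroids is pointed out in \cite[1.3]{B2}. The trace cocycle of Lemma \ref{lem:product} appears in \cite{GMS}. Tang and Zhang \cite{TZ} lift cluster mutations to chiral differential operators and compute their defects around loops. Chebotarov \cite{Ch} extends the theorem of \cite{GMS} to transitive algebroids, still in $H^2(X;\Omega^2_X\to\Omega^{3,cl}_X)$. Statement (1) is a routine consequence of \cite{GMS} and Hodge theory, included for comparison. The Hodge theory of Bloch--Ogus sheaves used for (2) comes from \cite{E,BV}, and the appearance of the Griffiths group parallels \cite{BE}. For $p$-centres of vertex algebras see \cite{AW,DL}.

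\section{Charts and mutations}
In this section $k$ is a perfect field of characteristic different from $2$, and $X$ is a smooth connected $k$-variety with function field $K$. Throughout the paper $n=\dim X\geq2$; in lower dimension there is no obstruction. Sheaves are taken in the Zariski topology, and ``generic'' means ``defined at the generic point''. For $1$-forms, $\alpha\wedge\gamma=\alpha\otimes\gamma-\gamma\otimes\alpha$.

\subsection{Exact vertex algebroids}\label{ss:eva}
An \emph{exact vertex algebroid} is an extension of sheaves of $k$-vector spaces
\[
0\to\Omega^1_X\to\cV\xrightarrow{\pi}\cT_X\to0
\]
with three $k$-bilinear operations: a Leibniz bracket lifting the bracket of $\cT_X$, a symmetric $\cO_X$-valued pairing, and a unital product $f*v$ inducing the $\cO_X$-module structures of $\Omega^1_X$ and $\cT_X$. Writing $v(f)$ for $\pi(v)(f)$, one requires
\begin{gather*}
f*(g*v)-(fg)*v=v(f)\,dg+v(g)\,df,\\
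\langle f*v,w\rangle=f\langle v,w\rangle-v(w(f)),\qquad
[v,f*w]=v(f)*w+f*[v,w],\\
[v,w]+[w,v]=d\langle v,w\rangle,\qquad
u(\langle v,w\rangle)=\langle[u,v],w\rangle+\langle v,[u,w]\rangle,\\
[v,df]=d(v(f)),\qquad \langle v,df\rangle=v(f).
\end{gather*}
(The sign in the first identity is that of \cite{Ch}. It is forced by the second identity, and is misprinted in \cite{B1}.)

For $\alpha\in\Omega^1_X$ the axioms give $\langle v,\alpha\rangle=\iota_{\pi(v)}\alpha$, $[v,\alpha]=L_{\pi(v)}\alpha$ and $[\alpha,v]=-\iota_{\pi(v)}d\alpha$. Hence, if $v_i$ are lifts of commuting vector fields $e_i$, and $h_i$ are $1$-forms with $h_{ij}=h_i(e_j)$, then
\begin{equation}\label{eq:shift}
\bigl([v_i+h_i,v_j+h_j]-[v_i,v_j]\bigr)(e_l)=e_i(h_{jl})-e_j(h_{il})+e_l(h_{ij}).
\end{equation}
Put $v\cdot f=f*v+d(v(f))$. The first three axioms become
\begin{align}
(v\cdot g)\cdot f&=v\cdot(gf)+v(f)\,dg,\label{eq:r1}\\
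\langle v\cdot f,w\rangle&=f\langle v,w\rangle-[\pi(v),\pi(w)](f),\label{eq:r2}\\
[v,w\cdot f]&=[v,w]\cdot f+w\cdot v(f).\label{eq:r3}
\end{align}

We recall from \cite[7.2]{GMS} that $\EVA$ is a torsor under the Picard stack of the complex $\Omega^2_X\to\Omega^{3,cl}_X$. In particular, the automorphisms of $\cV$ are the maps $\exp(B):v\mapsto v+\iota_{\pi(v)}B$ with $B$ a closed $2$-form.

\subsection{Frames and charts}
A \emph{coordinate system} is an $n$-tuple $x$ of functions whose differentials form a basis of $\Omega^1_X$. We write $\partial_i=\partial/\partial x_i$.

\subsubsection{Definition}
A \emph{frame} of $\cV$ over $x$ is a pair $a=(x,\tau)$, where $\tau_i\in\cV$ satisfy $\pi(\tau_i)=\partial_i$ and $\langle\tau_i,\tau_j\rangle=0$. It is a \emph{chart} if, moreover, $[\tau_i,\tau_j]=0$.

\subsubsection{}\label{sss:frames}
Frames exist locally: correct arbitrary lifts $v_i$ of the $\partial_i$ by the forms $-\frac12\sum_j\langle v_i,v_j\rangle dx_j$. The frames over $x$ form a torsor under $\Omega^2_X$, with $a+B=(x,\tau_i+\iota_{\partial_i}B)$.

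The formula $H_a(\partial_i,\partial_j,\partial_l)=\langle[\tau_i,\tau_j],\tau_l\rangle$ defines a $3$-form, by the fourth and fifth axioms. It is closed by the Leibniz identity. It vanishes exactly when $a$ is a chart, and $H_{a+B}=H_a+dB$ by \eqref{eq:shift}.

For $\xi=\sum f_i\partial_i$ put $s_a(\xi)=\sum\tau_i\cdot f_i$. Let $D_a\xi$ be the endomorphism of $\cT_X$ with matrix $(\partial_jf_i)$ in the basis $\partial_i$.

\subsubsection{Lemma}\label{lem:formulas}
{\em For any frame $a$,
\[
s_a(\xi)\cdot f=s_a(f\xi)+df\circ D_a\xi,\qquad
\langle s_a(\xi),s_a(\eta)\rangle=-\Tr(D_a\xi\,D_a\eta).
\]
If $a$ is a chart, then also $[s_a(\xi),s_a(\eta)]=s_a([\xi,\eta])-\Tr(d(D_a\xi)\,D_a\eta)$, where $d$ is applied to the matrix entries.}

\begin{proof}
The first formula follows from \eqref{eq:r1}. By \eqref{eq:r2} we have $\langle\tau_i,s_a(\eta)\rangle=0$, and then $\langle\tau_i\cdot f_i,s_a(\eta)\rangle=-[\partial_i,\eta](f_i)$. This gives the second.

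If $a$ is a chart, \eqref{eq:r3} gives $[\tau_j,s_a(\xi)]=s_a([\partial_j,\xi])=-[s_a(\xi),\tau_j]$. For $\eta=\sum g_j\partial_j$ it follows, again by \eqref{eq:r3}, that
\[
[s_a(\xi),s_a(\eta)]=\sum_j\bigl(\tau_j\cdot\xi(g_j)-s_a([\partial_j,\xi])\cdot g_j\bigr).
\]
Now apply the first formula.
\end{proof}

\subsubsection{}\label{sss:standard}
By the lemma, an exact vertex algebroid together with a chart over $x$ is unique up to unique isomorphism. It exists for every $x$, by \cite[1.11]{GMS} applied to the abelian Lie algebra spanned by the $\partial_i$.

\subsection{The relative position of two frames}
Let $\widetilde G_n=GL_n(K)\times\Omega^2_{K/k}$, with the product
\[
(g,\beta)(g',\beta')=\bigl(gg',\ \beta+\beta'+\Tr(g^{-1}dg\wedge dg'\,g'^{-1})\bigr).
\]
This is a central extension of $GL_n(K)$, and $(g,0)^{-1}=(g^{-1},0)$. If $g$ and $g'$ are triangular for the same ordering of the basis, then
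\begin{equation}\label{eq:triangular}
(g,0)(g',0)=\Bigl(gg',\ \sum_i\dlog g_{ii}\wedge\dlog g'_{ii}\Bigr).
\end{equation}

For frames $a=(x,\tau)$ and $b=(y,\sigma)$ of $\cV$ put
\[
g_{ba}=\Bigl(\frac{\partial y_i}{\partial x_j}\Bigr),\qquad
\beta_{ba}=\sum_{i,j}\langle\sigma_j,\tau_i\rangle\,dy_j\wedge dx_i,\qquad
[b:a]=(g_{ba},\beta_{ba})\in\widetilde G_n.
\]
Then $\beta_{ab}=-\beta_{ba}$ and $\beta_{b+B,a}=\beta_{ba}+2B$. In particular $[a+B:a]=(1,2B)$.

\subsubsection{Lemma}\label{lem:product}
{\em For any three frames, $[c:a]=[c:b]\,[b:a]$.}

\begin{proof}
Put $e_j=\partial/\partial y_j$ and $h_{ba}=\sum\langle\sigma_j,\tau_i\rangle\,dy_j\otimes dx_i$. Since $s_a(e_j)$ is orthogonal to the $\tau_i$, we have $\sigma_j=s_a(e_j)+h_{ba}(e_j,\bullet)$.

The tensor $A_{ba}(\xi)=D_b\xi-D_a\xi$ is the difference of the torsion-free connections defined by $y$ and $x$. Hence $A_{ba}(\xi)\eta=A_{ba}(\eta)\xi$. The matrix of $A_{ba}$ is $g_{ba}^{-1}dg_{ba}$ in the basis $\partial_i$, and $dg_{ba}\,g_{ba}^{-1}$ in the basis $e_j$.

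For $\xi=\sum f_je_j$, Lemma \ref{lem:formulas} gives
\[
s_b(\xi)=s_a(\xi)+h_{ba}(\xi,\bullet)+\sum_j df_j\circ D_ae_j.
\]
As $(D_ae_j)\eta=-A_{ba}(\eta)e_j$, this reads
\[
\bigl(s_b(\xi)-s_a(\xi)\bigr)(\eta)=h_{ba}(\xi,\eta)-\Tr\bigl(D_b\xi\,A_{ba}(\eta)\bigr).
\]
Apply this to the three terms of $s_c-s_a=(s_c-s_b)+(s_b-s_a)$, with $\xi$ a coordinate field of $c$. Then $D_c\xi=0$ and $D_b\xi=-A_{cb}(\xi)$, so
\[
h_{ca}(\xi,\eta)=h_{cb}(\xi,\eta)+h_{ba}(\xi,\eta)+\Tr\bigl(A_{cb}(\xi)A_{ba}(\eta)\bigr).
\]
By linearity this holds for all $\xi$. It remains to antisymmetrize and to compute the trace in the basis $e_j$.
\end{proof}

\subsection{Mutations}
Two coordinate systems are \emph{adjacent} if they differ in at most one entry.

\subsubsection{Lemma}\label{lem:mutation}
{\em Let $a=(x,\tau)$ be a chart, and let $y$ be adjacent to $x$. There is a unique frame $b=(y,\sigma)$ with $\beta_{ba}=0$, and it is a chart. With $e_j=\partial/\partial y_j$ and $\theta=\dlog\det g_{ba}$, it is given by}
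\begin{equation}\label{eq:mutation}
\sigma_j=s_a(e_j)+\tfrac12\theta(e_j)\,\theta.
\end{equation}

\begin{proof}
Uniqueness follows from $\beta_{b+B,a}=\beta_{ba}+2B$. Define $\sigma$ by \eqref{eq:mutation}. Put $\theta_j=\theta(e_j)$ and $\theta_{jl}=e_l(\theta_j)=\theta_{lj}$.

Suppose that $y_i=x_i$ for $i\neq m$. The matrix $M_j=D_ae_j=-A_{ba}(e_j)$ vanishes outside its $m$-th row, and its trace is $-\theta_j$. Hence $\Tr(M_iM_j)=\theta_i\theta_j$ and $\Tr(e_l(M_i)M_j)=\theta_{il}\theta_j$. Lemma \ref{lem:formulas} and \eqref{eq:shift} now give $\langle\sigma_i,\sigma_j\rangle=0$ and
\[
[\sigma_i,\sigma_j](e_l)=-\theta_{il}\theta_j+\tfrac12\bigl(e_i(\theta_j\theta_l)-e_j(\theta_i\theta_l)+e_l(\theta_i\theta_j)\bigr)=0.
\]
Finally, $h_{ba}=\frac12\theta\otimes\theta$ is symmetric, so $\beta_{ba}=0$.
\end{proof}

\subsubsection{Definition}
The chart $b$ is a \emph{mutation} of $a$. This relation is symmetric. Two charts are \emph{mutation equivalent}, written $a\sim b$, if they are joined by a finite chain of mutations of generic charts.

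\subsubsection{Lemma}\label{lem:exchange}
{\em Let $a$ be a chart and $y$ a coordinate system, both defined at a point $o\in X$. Some chain of mutations defined at $o$ takes $a$ to a chart over $y$.}

\begin{proof}
Apply the Steinitz exchange lemma in the fibre of $\Omega^1_X$ at $o$. It replaces the coordinates of $a$, one at a time, by the $y_j$ in some order. A transposition is realized by the steps $(u,v)$, $(u,u+v)$, $(v,u+v)$, $(v,u)$.
\end{proof}

\subsection{Closed chains of mutations}
Let $\Lambda\subset\Omega^2_{K/k}$ be the additive group generated by the forms $\dlog u\wedge\dlog v$ with $u,v\in K^\times$. Let $E_n\subset\widetilde G_n$ be the subgroup generated by the pairs $(g,0)$ in which $g$ differs from the identity in at most one row. By \eqref{eq:triangular}, $E_n$ contains $(g,\lambda)$ whenever $g$ is triangular and $\lambda\in\Lambda$.

\subsubsection{Lemma}\label{lem:steinberg}
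{\em The kernel of $E_n\to GL_n(K)$ is $\Lambda$.}

\begin{proof}
We work in the union of the groups $\widetilde G_N$, $N\geq n$. Each Steinberg relation involves only elementary matrices which are triangular for a common ordering. By \eqref{eq:triangular}, the assignment $x_{ij}(r)\mapsto(e_{ij}(r),0)$ therefore defines a homomorphism on the Steinberg group $\operatorname{St}(K)$. Let $S$ be its image.

By \eqref{eq:triangular} again, the pairs $(t,\lambda)$ with $t$ diagonal and $\lambda\in\Lambda$ form a group $T$ which normalizes $S$, and the generators of $E_n$ lie in $ST$. The standard diagonal element $h_{ij}(u)\in\operatorname{St}(K)$ is a word in generators with arguments $\pm1$ and $\pm u^{\pm1}$. The $2$-form in its image is pulled back from the curve $\mathbb G_m$, so it vanishes. In particular this image lies in $T$.

Suppose that $w\,(t,\lambda)$, with $w\in S$ and $(t,\lambda)\in T$, lies over the identity. Then $\det t=1$. Using the $h_{ij}(u)$, we may assume that $t=1$. Now $w$ comes from $K_2(K)$, which is generated by the symbols $h_{12}(uv)h_{12}(u)^{-1}h_{12}(v)^{-1}$ \cite[\S9]{M}. Hence $w\in T$, and the element belongs to $\Lambda$.
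\end{proof}

\subsubsection{Proposition}\label{prop:holonomy}
{\em If $a\sim b$, then $[b:a]\in E_n$. For a generic chart $a$ and a closed rational $2$-form $B$, one has $a+B\sim a$ if and only if $2B\in\Lambda$.}

\begin{proof}
The first claim follows from Lemma \ref{lem:product}. With Lemma \ref{lem:steinberg} it gives the ``only if'' part of the second.

The automorphisms $\exp(B)$ commute with mutations. So the forms $B$ with $a+B\sim a$ form a group, which depends only on the mutation class of $a$. We must show that it contains $\frac12\dlog u\wedge\dlog v$, and may suppose that $du\wedge dv\neq0$. By Lemma \ref{lem:exchange} we may take $a$ to lie over a coordinate system $(u,v,x_3,\dots,x_n)$. Change the first coordinate three times:
\[
u\ \rightsquigarrow\ uv\ \rightsquigarrow\ u^2v\ \rightsquigarrow\ u.
\]
The Jacobian matrices are triangular. Their first diagonal entries are $v$, $2u$ and $(2uv)^{-1}$, and the others equal $1$. By \eqref{eq:triangular}, the resulting chart $a'$ satisfies $[a':a]=(1,\dlog u\wedge\dlog v)$.
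\end{proof}

\section{The class in the Chow group}
From now on $k=\bbC$, except in \ref{ss:pcentre}.

\subsection{Logarithmic forms}
For a finitely generated field $F$ over $\bbC$, let $M_q(F)$ be the image of $\dlog:K^M_q(F)\to\Omega^q_{F/\bbC}$. Thus $M_0(F)=\bbZ$ and $M_2(K)=\Lambda$. Let $\Olog\subset\Omega^{2,cl}_X$ be the sheaf of regular forms which belong to $\Lambda$.

\subsubsection{Lemma}\label{lem:gersten}
{\em The sheaf $\Olog$ has a flasque resolution whose sections over a non-empty open set $U$ are
\begin{equation}\label{eq:gersten}
\Lambda\to\bigoplus_{z\in U^{(1)}}M_1(\bbC(z))\to\bigoplus_{z\in U^{(2)}}\bbZ.
\end{equation}
The map $\dlog:\CH^2(X)=H^2(X;\cK_2)\to H^2(X;\Olog)$ is an isomorphism.}

\begin{proof}
The kernel of $\dlog$ is an ideal in Milnor $K$-theory, stable under field extensions. It is stable under the residue maps of divisorial valuations, because $\dlog$ carries these to the residues of forms with logarithmic poles. It is also stable under norms. Indeed, let $F'/F$ be finite with Galois closure $L$. The restriction to $L$ of $N_{F'/F}(\alpha)$ is the sum of the conjugates of $\alpha$, and $\Omega^q_{F/\bbC}\to\Omega^q_{L/\bbC}$ is injective.

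Therefore $M$ is a cycle module in the sense of \cite{R}, a quotient of $K^M$. On a smooth variety, the Gersten complex of a cycle module resolves the sheaf of unramified elements \cite[6.1, 6.5]{R}. A form in $\Lambda$ has at most a logarithmic pole along each prime divisor, and is regular there exactly when its residue vanishes. So the unramified sheaf of $M_2$ is $\Olog$.

The last map in \eqref{eq:gersten} has the same image as the divisor map on $\bigoplus\bbC(z)^\times$. Its cokernel is therefore $\CH^2(U)$.
\end{proof}

We fix the sign of Bloch's isomorphism so that, for line bundles $L$ and $L'$ with cocycles $t_{ij}$ and $t'_{ij}$, the cocycle $\{t_{ij},t'_{jl}\}$ represents $c_1(L)c_1(L')$; see \cite{Bl,Gra}.

\subsection{The gerbe of mutation classes}
A set of generic charts \emph{covers} $U$ if every point of $U$ has a neighbourhood on which one of them is a chart.

For non-empty open $U\subseteq X$, let $\MVA(U)$ be the groupoid of pairs $(\cV,\mu)$, where $\cV$ is an exact vertex algebroid on $U$ and $\mu$ is a mutation class which covers $U$. Morphisms are required to respect $\mu$. Since $X$ is irreducible, these groupoids form a stack. Let $\LVA\subset\EVA$ be the full substack of \emph{locally trivial} algebroids, that is, those covered by their charts.

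We let a closed $2$-form $\lambda$ act on an exact vertex algebroid by $\exp(-\lambda/2)$, and rescale the action of $\Omega^2_X\to\Omega^{3,cl}_X$ accordingly. The constant in front of $\ch_2$ depends on this normalization; it is $2$ in \cite{GMS,B1} and $1$ in \cite{B2,Ch}.

\subsubsection{Theorem}\label{thm:main}
{\em The stack $\MVA$ is a gerbe banded by $\Olog$. Its class in $H^2(X;\Olog)=\CH^2(X)$ is $s(X)$. In particular, $X$ carries an exact vertex algebroid covered by mutation equivalent charts if and only if $s(X)=0$.}

\begin{proof}
Objects exist locally by \ref{sss:standard}. By Lemma \ref{lem:exchange}, the classes of two objects contain, near any point, charts over the same coordinate system. So the objects are locally isomorphic, again by \ref{sss:standard}. By Proposition \ref{prop:holonomy}, $\exp(-\lambda/2)$ preserves $\mu$ exactly when $\lambda\in\Olog$. This proves the first claim.

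Let $\cE$ be the sheaf of those pairs $(g,\beta)\in E_n$ for which $g$, $g^{-1}$ and $\beta$ are regular. The general linear group of a local ring is generated by elementary and diagonal matrices. So Lemma \ref{lem:steinberg} gives a central extension of sheaves
\begin{equation}\label{eq:extension}
1\to\Olog\to\cE\to GL_n(\cO_X)\to1.
\end{equation}

Let $(\cV,\mu)$ be an object. By Lemma \ref{lem:product} and Proposition \ref{prop:holonomy}, the elements $[b:a]$ with $a,b\in\mu$ form an $\cE$-valued cocycle. It defines an $\cE$-torsor with a section $\epsilon_a$ over the domain of each $a\in\mu$, where $\epsilon_a=\epsilon_b\,[b:a]$. This torsor lifts the torsor of bases of $\cT_X$. The automorphism $\exp(-\lambda/2)$ sends $\epsilon_a$ to $\epsilon_{a-\lambda/2}=\epsilon_a\,(1,\lambda)$.

We have thus constructed a morphism from $\MVA$ to the gerbe of lifts of $\cT_X$ to $\cE$. It is the identity on bands, hence an equivalence. So $[\MVA]$ is the coboundary of $[\cT_X]$ with respect to \eqref{eq:extension}.

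Let $f:Y\to X$ be the bundle of complete flags in $\cT_X$. Pull-back of forms maps \eqref{eq:extension} to the similar extension of $GL_n(\cO_Y)$, and is compatible with Lemma \ref{lem:gersten}. Since $f^*$ is injective on $\CH^2$, we may compute on $Y$.

There $f^*\cT_X$ has triangular transition matrices $g_{ij}$. Their diagonal entries $t^r_{ij}$ are cocycles of line bundles $L_1,\dots,L_n$. The pairs $(g_{ij},0)$ are sections of $\cE$. By \eqref{eq:triangular} their coboundary is
\[
\sum_r\dlog t^r_{ij}\wedge\dlog t^r_{jl}.
\]
This cocycle represents $\sum_rc_1(L_r)^2=f^*s(X)$.
\end{proof}

\subsubsection{Corollary {\rm(cf. \cite{GMS,B1,KV2})}}\label{cor:old}
{\em The stack $\LVA$ is a gerbe banded by $\Omega^{2,cl}_X$. The classes of $\LVA$ and $\EVA$ are the images of $s(X)$ in $H^2(X;\Omega^{2,cl}_X)$ and $H^2(X;\Omega^2_X\to\Omega^{3,cl}_X)$, respectively.}

\begin{proof}
The first claim follows from \ref{sss:standard} and Lemma \ref{lem:exchange}. For the second, the functors $\MVA\to\LVA\to\EVA$ are equivariant with respect to $\Olog\to\Omega^{2,cl}_X\to(\Omega^2_X\to\Omega^{3,cl}_X)$.
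\end{proof}

\section{Homological and algebraic equivalence}

\subsection{Bloch--Ogus sheaves}\label{ss:BO}
Write $H^q(U)=H^q(U(\bbC);\bbC)$, and let $\cH^q$ be the associated Zariski sheaf. It is also the $q$-th cohomology sheaf of $\Omega^\bullet_X$. By \cite[4.2]{BO} it has a flasque resolution with global sections
\begin{equation}\label{eq:BO}
H^q(K)\to\bigoplus_{z\in X^{(1)}}H^{q-1}(\bbC(z))(-1)\to\bigoplus_{z\in X^{(2)}}H^{q-2}(\bbC(z))(-2)\to\cdots.
\end{equation}
Here the cohomology of a function field is the direct limit of the cohomology of its smooth models. In particular, the stalks of $\cH^q$ inject into $H^q(K)$, and $H^r(X;\cH^q)=0$ for $r>q$.

By \cite[7.4]{BO}, $H^2(X;\cH^2)=A^2(X)\otimes\bbC$, where $A^2(X)$ is the group of codimension two cycles modulo algebraic equivalence. (The non-proper case follows from the proper one: compactify, and divide both sides by the cycles on the boundary.) The complex \eqref{eq:gersten} maps to \eqref{eq:BO} for $q=2$. So $\Olog\to\cH^2$ induces the natural map $\CH^2(X)\to A^2(X)\otimes\bbC$.

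\subsubsection{Lemma}\label{lem:kernel}
{\em An element of $\CH^2(X)$ maps to zero in $H^2(X;\Omega^{2,cl}_X)$ if and only if it is torsion in $A^2(X)$.}

\begin{proof}
Let $\cF\subset\cH^2$ be the sheaf associated with $U\mapsto F^2H^2(U)$. Restrictions and residues are morphisms of mixed Hodge structures, and $F^2$ is an exact functor on direct limits of such structures \cite{D}. So $F^2$ of \eqref{eq:BO} is a flasque resolution of $\cF$, and
\[
H^2(X;\cF)=F^2H^2(X;\cH^2)=H^2(X;\cH^2).
\]
The last equality holds because the group is of type $(2,2)$.

By \cite{D}, $F^2H^2(U)$ is the space of $2$-forms on $U$ with logarithmic poles at infinity, and such forms are closed. We get maps
\[
\Olog\to\cF\to\Omega^{2,cl}_X\to\cH^2.
\]
The composite of the last two induces an isomorphism on $H^2$. Hence a class coming from $\Olog$ vanishes in $H^2(X;\Omega^{2,cl}_X)$ exactly when it vanishes in $H^2(X;\cH^2)$.
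\end{proof}

\subsubsection{Lemma}\label{lem:generic}
{\em An exact vertex algebroid which has a generic chart is locally trivial.}

\begin{proof}
Let $b$ be a frame defined at $o\in X$. By Lemma \ref{lem:exchange}, there is a generic chart over the coordinates of $b$. So $H_b$ is exact at the generic point. As $\cH^3_o\to H^3(K)$ is injective, $H_b=dB$ with $B$ regular at $o$. Then $b-B$ is a chart at $o$.
\end{proof}

\subsection{Existence and uniqueness}

\subsubsection{Theorem}\label{thm:alg}
{\em
\begin{enumerate}
\item An exact vertex algebroid exists on $X$ if and only if $s(X)$ vanishes in $H^4(X)$.
\item A locally trivial one, or equivalently one with a generic chart, exists if and only if $s(X)$ is torsion in $A^2(X)$.
\end{enumerate}}

\begin{proof}
Part (2) follows from Corollary \ref{cor:old} and Lemmas \ref{lem:kernel} and \ref{lem:generic}.

For (1), consider the maps
\[
H^2(X;\Omega^2_X\to\Omega^{3,cl}_X)\to H^4(X;\Omega^{\geq2}_X)\to H^4(X).
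\]
The first is injective, because the two-term complex is the truncation $\tau_{\leq1}(\Omega^{\geq2}_X[2])$. The composite takes $[\EVA]$ to the cohomology class of $s(X)$, up to a non-zero constant. So the condition is necessary.

Conversely, choose a smooth compactification $\overline X$ with normal crossing boundary $D$, and extend $s(X)$ to a cycle on $\overline X$. The $\dlog$ class of this cycle shows that the image of $[\EVA]$ in $H^4(X;\Omega^{\geq2}_X)$ comes from $H^4(\overline X;\Omega^{\geq2}_{\overline X}(\log D))$. This last group injects into $H^4(X)$ by \cite{D}.
\end{proof}

\subsubsection{Theorem}\label{thm:unique}
{\em On a proper $X$, any two exact vertex algebroids, each covered by mutation equivalent charts, are isomorphic.}

\begin{proof}
Two objects of $\MVA(X)$ differ by a class $\alpha\in H^1(X;\Olog)$. The underlying algebroids differ by its image
\[
\overline\alpha\in H^1(X;\Omega^2_X\to\Omega^{3,cl}_X)=H^3(X;\Omega^{\geq2}_X)=F^2H^3(X).
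\]
The map $\Omega^{2,cl}_X[-2]\to\Omega^\bullet_X$ factors through $\tau_{\leq2}\Omega^\bullet_X$. By the vanishing in \ref{ss:BO}, $H^3(X;\tau_{\leq2}\Omega^\bullet_X)=H^1(X;\cH^2)$. So $\overline\alpha$ is the image of $\alpha$ under
\[
H^1(X;\Olog)\to H^1(X;\cH^2)\to H^3(X).
\]
The second arrow is an edge map of the Leray spectral sequence for $X(\bbC)\to X_{\mathrm{Zar}}$, so it is defined with real coefficients. The forms $\dlog u\wedge\dlog v$ have periods in $(2\pi i)^2\bbZ$, so $\Olog$ maps to the real part of $\cH^2$. Thus $\overline\alpha$ is real. It lies in $F^2\cap\overline{F^2}$, which is zero in weight $3$.
\end{proof}

\section{Reduction modulo $p$}

\subsection{The $p$-th power map of a chart}\label{ss:pcentre}
In this subsection $k$ is perfect of characteristic $p>2$. Let $R$ be a local ring of $X$, possibly $K$, and let $V$ be the corresponding stalk of an exact vertex algebroid. Suppose that $V$ has a chart $a=(x,\tau)$.

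Let $U(V)$ be the enveloping vertex algebra \cite[\S9]{GMS}. It is universal among graded vertex algebras receiving $R$ in weight $0$ and $V$ in weight $1$, with
\[
df=Tf,\quad f*v=f_{(-1)}v,\quad [v,w]=v_{(0)}w,\quad \langle v,w\rangle=v_{(1)}w.
\]
Here $T^{(m)}$ are the divided powers of the translation operator $T$. Note that $v\cdot f=v_{(-1)}f$. Put $v^p=(v_{(-1)})^p1$, $x_{i,m}=T^{(m)}x_i$ and $\tau_{i,m}=T^{(m)}\tau_i$. Let $JR=R[x_{i,m}]_{m\geq1}$ be the algebra of functions on the arc space.

\subsubsection{Lemma}\label{lem:PBW}
{\em Letting $\tau_{i,m}$ act by $(\tau_i)_{(-m-1)}$ gives an isomorphism of vector spaces $k[\tau_{i,m}]_{m\geq0}\otimes JR\to U(V)$. The centre corresponds to $k[\tau_{i,m}^p]\otimes(JR)^p$.}

\begin{proof}
The algebra $U(V)$ is generated by $R$ and the $\tau_i$. The only non-zero commutators of their modes are $[(\tau_i)_{(m)},f_{(l)}]=(\partial_if)_{(m+l)}$. So the map is onto.

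Let $J_0=k[x_{i,m}]_{m\geq0}$, and let $W_0=k[\tau_{i,m}]\otimes J_0$ be the $\beta\gamma$-system of affine space. For $m\geq0$ the modes $(\tau_i)_{(m)}$ and $(x_i)_{(m)}$ act on $W_0$ by $\partial/\partial x_{i,m}$ and $-\partial/\partial\tau_{i,m}$. So $J_0^p$ is a central vertex subalgebra, and $W=W_0\otimes_{J_0^p}(JR)^p$ is a vertex algebra.

Since $x$ is a $p$-basis of $R$, we have $W=k[\tau_{i,m}]\otimes JR$. The weight one part of $W$ is an exact vertex algebroid with a chart over $x$, hence is $V$. The resulting homomorphism $U(V)\to W$ is a left inverse of our map. Finally, the centre is the common kernel of the partial derivatives above.
\end{proof}

\subsubsection{}\label{sss:Phi}
Define a $p$-linear map $\psi_a$ from vector fields to the centre of $U(V)$ by
\[
\psi_a\Bigl(\sum f_i\partial_i\Bigr)=\sum f_i^p\,\tau_i^p.
\]
Filter $U(V)$ by the degree in the $\tau_{i,m}$. The identity
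\[
(\tau_i\cdot f)_{(-1)}=\sum_{m\geq0}\bigl((\tau_i)_{(-1-m)}f_{(m-1)}+f_{(-2-m)}(\tau_i)_{(m)}\bigr)
\]
shows that this operator is multiplication by $f\tau_{i,0}$, up to terms which do not raise the degree.

So, if $b=(y,\sigma)$ is another chart, the central element $\sigma_j^p-\psi_a(\partial/\partial y_j)$ has weight $p$ and degree less than $p$. By Lemma \ref{lem:PBW} it is the $p$-th power of a unique $1$-form. There is thus a unique tensor $\Phi_{ba}\in\Omega^1_R\otimes_R\Omega^1_R$ with
\[
\psi_b(\xi)-\psi_a(\xi)=\Phi_{ba}(\xi,\bullet)^p.
\]
Clearly $\Phi_{ca}=\Phi_{cb}+\Phi_{ba}$.

\subsubsection{Lemma}\label{lem:cartier}
{\em For a closed $2$-form $B$ one has $\Phi_{a+B,a}=B-C(B)$, where $C$ is the Cartier operator.}

\begin{proof}
Fix $i$, and put $L=L_{\partial_i}$ and $\omega=\iota_{\partial_i}B$. Since $\iota_{\partial_i}L^j\omega=0$,
\[
\operatorname{ad}((\tau_i)_{(-1)})^j\,\omega_{(-1)}=(L^j\omega)_{(-1-j)}.
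\]
These operators commute with one another. Jacobson's formula therefore gives
\[
(\tau_i+\omega)^p=\tau_i^p+\omega^p+T^{(p-1)}L^{p-1}\omega.
\]
We must show that the last term equals $-(\iota_{\partial_i}C(B))^p$. Both expressions are additive in $B$. By Cartier's theorem there are two cases to consider.

If $B$ is exact, so is $L^{p-1}\omega$, because $L^p=0$. Both expressions then vanish, as $T^{(p-1)}T=0$.

If $B=g^px_r^{p-1}x_l^{p-1}dx_r\wedge dx_l$ with $r\neq l$, then $C(B)=g\,dx_r\wedge dx_l$. We may suppose that $r=i$, since both expressions vanish when $i\notin\{r,l\}$. Then $L^{p-1}\omega=-g^px_l^{p-1}dx_l$. The identity $T^{(p-1)}(x_l^{p-1}Tx_l)=T^{(p)}(x_l^p)$ holds over $\bbZ$, and its right side reduces to $(Tx_l)^p$. So $T^{(p-1)}L^{p-1}\omega=-(g\,dx_l)^p$.
\end{proof}

\subsubsection{Lemma}\label{lem:invariance}
{\em If $a\sim b$, then $\psi_a=\psi_b$.}

\begin{proof}
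We may assume that $k$ is algebraically closed. The Cartier operator fixes $\frac12\Lambda=\Lambda$. By Proposition \ref{prop:holonomy}, Lemma \ref{lem:cartier} and \ref{sss:standard}, the tensor $\Phi_{ba}$ for $a\sim b$ therefore depends only on the coordinate systems $x$ and $y$.

Let $o$ be a closed point at which both are coordinate systems, and let $\fm\subset\cO_{X,o}$ be the maximal ideal. By Lemma \ref{lem:exchange} the tensor is regular at $o$. It suffices to show that its value $\phi(y,x)\in(\fm/\fm^2)^{\otimes2}$ is zero. Adding constants to the coordinates changes nothing, so we consider only coordinates lying in $\fm$.

Suppose that $x$ and $y$ are adjacent. By \eqref{eq:mutation} and the commutation relations, the coefficients of $\sigma_j^p$ are universal polynomials in $(\det g_{ba})^{-1}$ and finitely many divided derivatives of $y$ with respect to $x$. So there is an $N\geq1$ such that the matrix of $\phi(y,x)$ in the basis $x$ depends only on the $N$-jet of $y$ as a function of $x$.

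Changing one coordinate at a time, we draw two conclusions for arbitrary $x$ and $y$. First, $\phi(y,x)$ depends only on $x$ and $y$ modulo $\fm^{N+1}$. Second, $\phi(gy,gx)=g\phi(y,x)$ for $g$ in $G=\operatorname{Aut}_k(\cO_{X,o}/\fm^{N+1})$.

Fix $x$ and put $c(g)=\phi(gx,x)$. Then $c(gg')=c(g)+gc(g')$, and we must show that $c=0$. For a linear mutation, $\sigma_j=\sum c_{ij}\tau_i$ with constant $c_{ij}$, so $\sigma_j^p=\sum c_{ij}^p\tau_i^p$. Hence $c$ vanishes on the linear substitutions.

Let $G_r\subset G$ be the subgroup acting trivially modulo $\fm^{r+1}$. The restriction of $c$ to $G_1$ is a homomorphism. For $1\leq r<N$, the group $G_r/G_{r+1}$ is the space $\mathfrak w_r$ of vector fields with homogeneous coefficients of degree $r+1$, and group commutators induce Lie brackets up to sign.

We claim that $[\mathfrak w_1,\mathfrak w_{r-1}]=\mathfrak w_r$ for $r\geq2$. For $i\neq j$ and $|\alpha|=r$,
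\[
[x_ix_j\partial_j,\,x^\alpha\partial_j]=(\alpha_j-1)\,x_ix^\alpha\partial_j.
\]
If $\alpha_j\equiv1\pmod p$, write $x_ix^\alpha=x_jq$. Then $\partial_jq=0$, so $[q\partial_j,x_j^2\partial_j]=2x_ix^\alpha\partial_j$. The remaining monomial fields are obtained from
\[
x_j^{r+1}\partial_j=[x_j^r\partial_i,\,x_ix_j\partial_j]+r\,x_ix_j^r\partial_i.
\]
This proves the claim. By descending induction on $r$, $c$ vanishes on $G_2$.

Finally, let $\delta$ be the substitution $x\mapsto-x$, and let $g\in G_1$. On one hand, $c(\delta g\delta^{-1})=\delta c(g)=c(g)$. On the other hand, $\delta g\delta^{-1}\equiv g^{-1}$ modulo $G_2$, so $c(\delta g\delta^{-1})=-c(g)$. As $p\neq2$, $c$ vanishes on $G_1$, hence on $G$.
\end{proof}

\subsection{Congruent charts}
We return to $k=\bbC$. Finitely many generic charts of an algebroid are described by their coordinates and the tensors $h_{ba}$. These data descend, together with an affine open subset of $X$, to a finitely generated subring $A\subset\bbC$ containing $1/2$. By Lemma \ref{lem:formulas}, they define charts of an exact vertex algebroid on the fibre over almost every closed point of $\operatorname{Spec}A$. Here ``almost every'' means every closed point of some dense open subset. The notions below do not change when $A$ is enlarged.

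\subsubsection{Definition}
Two generic charts $a$ and $b$ are \emph{congruent} if $\psi_a=\psi_b$ in almost every reduction.

\subsubsection{}\label{sss:inputs}
Let $\Lambda'$ be the group of closed rational $2$-forms on $X$ which are fixed by the Cartier operator in almost every reduction. It is a $\bbQ$-vector space containing $\Lambda$. Let $\cL'\subset\Omega^{2,cl}_X$ be the sheaf of regular forms in $\Lambda'$. We use two known theorems.
\begin{enumerate}
\item[(a)] Over a field of characteristic $p$, a closed $2$-form fixed by the Cartier operator is a sum of forms $\dlog u\wedge\dlog v$ \cite[2.1]{BK}.
\item[(b)] If a closed rational $1$-form $\rho$ on a complex variety is fixed by the Cartier operator in almost every reduction, then $m\rho=\dlog f$ for some integer $m>0$ and some rational function $f$. This is the rank one case of Grothendieck's $p$-curvature conjecture. See \cite{CC,Bo} over number fields, and \cite{An} in general.
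\end{enumerate}

\subsubsection{Lemma}\label{lem:torsion}
{\em The kernel of $\CH^2(X)=H^2(X;\Olog)\to H^2(X;\cL')$ is the torsion subgroup.}

\begin{proof}
The target is a $\bbQ$-vector space, so the kernel contains the torsion.

Let $\omega\in\Lambda'$, and let $z\in X^{(1)}$ have local equation $t$. By (a), the forms $t\omega$ and $dt\wedge\omega$ are regular along $z$ in almost every reduction. So they are regular along $z$, and $\omega$ has at most a logarithmic pole there. Its residue is a closed $1$-form. By (a) again, the residue is a logarithmic derivative in almost every reduction. By (b) it lies in $M_1(\bbC(z))\otimes\bbQ$.

We obtain maps of flasque sheaves with global sections
\[
\Lambda'\to\bigoplus_{z\in X^{(1)}}M_1(\bbC(z))\otimes\bbQ\to\bigoplus_{z\in X^{(2)}}\bbQ.
\]
Their composite is zero, because they are compatible with the differentials of \eqref{eq:BO}. This complex receives compatible maps from $\cL'$ and from \eqref{eq:gersten}, and its second cohomology is $\CH^2(X)\otimes\bbQ$. So the natural map $\CH^2(X)\to\CH^2(X)\otimes\bbQ$ factors through $H^2(X;\cL')$.
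\end{proof}

\subsubsection{Theorem}\label{thm:torsion}
{\em The variety $X$ carries an exact vertex algebroid covered by congruent charts if and only if $s(X)$ is torsion in $\CH^2(X)$.}

\begin{proof}
By Lemma \ref{lem:invariance}, mutation equivalent charts are congruent. By Lemma \ref{lem:cartier}, $a+B$ is congruent to $a$ exactly when $B\in\Lambda'$. As in the first paragraph of the proof of Theorem \ref{thm:main}, algebroids equipped with a covering congruence class therefore form a gerbe banded by $\cL'$. It receives a morphism from $\MVA$, so its class is the image of $s(X)$. Now apply Lemma \ref{lem:torsion}.
\end{proof}

\section{Examples}

\subsection{Projective varieties with prescribed obstruction}

\subsubsection{Proposition}\label{prop:realize}
{\em Let $Y$ be smooth, connected and projective, and let $z\in\CH^2(Y)$. There is a surjection $f:X\to Y$, with $X$ smooth, connected and projective, such that $s(X)=2f^*z$. Moreover, the kernels of $f^*$ on $\CH^2$ and on $A^2$ are killed by a power of $2$.}

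\begin{proof}
We omit pull-backs from the notation. The class $c_1^2-2c_2$ is additive on $K_0$, and takes the value $2[Z]$ on the structure sheaf of a subvariety $Z$ of codimension two. So $2z$ is its value on some $\kappa\in K_0(Y)$. On a suitable tower $Y_1\to Y$ of complete flag bundles, both $\kappa$ and $[\cT_{Y_1}]$ are integral combinations of line bundles. Then $2z-s(Y_1)$ is a sum of terms $\pm l^2$, with $l$ a divisor class.

We use two operations on a smooth projective variety $W$.
\begin{enumerate}
\item Let $l=c_1(L)$. Passing to $\mathbb P(\cO_W\oplus L)$ adds $l^2$ to $s(W)$.
\item Let $m=c_1(M)$, with $M$ non-trivial and globally generated. The double cover branched along a general member of $|M^2|$ is smooth and connected. It is a divisor in the total space of $M$, with normal bundle $M^2$. Passing to it adds $m^2-4m^2=-3m^2$ to $s(W)$.
\end{enumerate}
The hypothesis on $M$ survives surjective pull-back. Performing (2) once and (1) twice subtracts $m^2$. For an arbitrary $l$ on $Y_1$, choose $h$ with $h\pm l$ very ample. The identity
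\[
-l^2=l^2+2h^2-(h+l)^2-(h-l)^2
\]
shows that $l^2$ can be subtracted as well. So finitely many operations lead from $Y_1$ to the required $X$.

The last claim follows from the projection formula, since $f$ is a composite of projective bundles and double covers.
\end{proof}

\subsubsection{Corollary}
{\em For each $i=1,2,3$, some smooth projective variety satisfies condition $(i)$ of the introduction but not condition $(i+1)$. In particular, there is a smooth projective variety which carries exact vertex algebroids, none of which has a chart on any non-empty Zariski open set.}

\begin{proof}
Apply Proposition \ref{prop:realize}, together with Theorems \ref{thm:main}, \ref{thm:alg} and \ref{thm:torsion}.

For $i=1$, take for $z$ a homologically trivial cycle of infinite order in $A^2(Y)$. Such cycles exist on a very general quintic threefold \cite{Gri}.

For $i=2,3$, let $Y=E\times\mathbb P^1$ with $E$ an elliptic curve, and let $z=[(e,0)]-[(0,0)]$ with $e\in E$. This cycle is algebraically trivial, and its order in $\CH^2(Y)$ is the order of $e$. Take $e$ of infinite order for $i=2$, and of order $3$ for $i=3$.
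\end{proof}

\begin{thebibliography}{GMS}

\bibitem[An]{An} Y.~Andr\'e, Sur la conjecture des $p$-courbures de Grothendieck--Katz et un probl\`eme de Dwork, in: Geometric aspects of Dwork theory, de Gruyter, 2004.

\bibitem[AW]{AW} T.~Arakawa, W.~Wang, Modular affine vertex algebras and baby Wakimoto modules, Proc. Sympos. Pure Math. 92 (2016).

\bibitem[BV]{BV} L.~Barbieri-Viale, On algebraic 1-motives related to Hodge cycles, in: Algebraic geometry, a volume in memory of Paolo Francia, de Gruyter, 2002.

\bibitem[Bl]{Bl} S.~Bloch, $K_2$ and algebraic cycles, Ann. of Math. 99 (1974).

\bibitem[BE]{BE} S.~Bloch, H.~Esnault, Algebraic Chern--Simons theory, Amer. J. Math. 119 (1997).

\bibitem[BK]{BK} S.~Bloch, K.~Kato, $p$-adic \'etale cohomology, Publ. Math. IH\'ES 63 (1986).

\bibitem[BO]{BO} S.~Bloch, A.~Ogus, Gersten's conjecture and the homology of schemes, Ann. Sci. \'Ecole Norm. Sup. 7 (1974).

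\bibitem[Bo]{Bo} J.-B.~Bost, Algebraic leaves of algebraic foliations over number fields, Publ. Math. IH\'ES 93 (2001).

\bibitem[B1]{B1} P.~Bressler, Vertex algebroids II, arXiv:math/0304115.

\bibitem[B2]{B2} P.~Bressler, The first Pontryagin class, Compos. Math. 143 (2007), arXiv:math/0509563.

\bibitem[Ch]{Ch} D.~Chebotarov, Classification of transitive vertex algebroids, arXiv:1010.3385.

\bibitem[CC]{CC} D.~V.~Chudnovsky, G.~V.~Chudnovsky, Applications of Pad\'e approximations to the Grothendieck conjecture on linear differential equations, in: Lecture Notes in Math. 1135, Springer, 1985.

\bibitem[D]{D} P.~Deligne, Th\'eorie de Hodge II, III, Publ. Math. IH\'ES 40 (1971), 44 (1974).

\bibitem[DL]{DL} G.~Dhillon, I.~Losev, Affine Harish-Chandra center in positive characteristic, arXiv:2609.23560.

\bibitem[E]{E} H.~Esnault, A note on the cycle map, J. Reine Angew. Math. 411 (1990).

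\bibitem[GMS]{GMS} V.~Gorbounov, F.~Malikov, V.~Schechtman, Gerbes of chiral differential operators II, Invent. Math. 155 (2004), arXiv:math/0003170.

\bibitem[Gra]{Gra} D.~Grayson, Products in $K$-theory and intersecting algebraic cycles, Invent. Math. 47 (1978).

\bibitem[Gri]{Gri} P.~Griffiths, On the periods of certain rational integrals II, Ann. of Math. 90 (1969).

\bibitem[KV1]{KV1} M.~Kapranov, E.~Vasserot, Formal loops II: a local Riemann--Roch theorem for determinantal gerbes, arXiv:math/0509646.

\bibitem[KV2]{KV2} M.~Kapranov, E.~Vasserot, Formal loops IV: chiral differential operators, arXiv:math/0612371.

\bibitem[M]{M} J.~Milnor, Introduction to algebraic $K$-theory, Ann. of Math. Studies 72, Princeton, 1971.

\bibitem[R]{R} M.~Rost, Chow groups with coefficients, Doc. Math. 1 (1996).

\bibitem[TZ]{TZ} X.~Tang, Y.~Zhang, Chiral differential operators and global vertex algebras on acyclic cluster varieties, arXiv:2612.39985.

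\end{thebibliography}
\end{document}
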